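\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\TA}{TA}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Total acceleration of closed timelike curves]{Total acceleration of closed timelike curves in the Kerr and Kerr--Newman spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fuel needed for time travel in the Kerr and Kerr--Newman spacetimes. For every positive mass, nonzero spin and arbitrary charge, we prove that the total acceleration of closed timelike curves is bounded below by a positive constant. This is the counterpart of Malament's theorem for the G\"odel universe, and it strengthens the recent theorems on the absence of closed timelike geodesics in the Kerr spacetimes. We also show that the coordinate time gained along a timelike curve grows at most linearly with its total acceleration, and that the linear order is optimal. The proofs combine a convexity property of the radial potential with a rescaling at the ring singularity.
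\end{abstract}
\maketitle

\centerline{\sc Contents}
\smallskip

\qquad 1. Introduction.\smallskip

\qquad 2. Timelike curves and their total acceleration.

\qquad \hspace{10pt} {\small 2.1. Total acceleration.}

\qquad \hspace{10pt} {\small 2.2. Limits of curves with small total acceleration.}\smallskip

\qquad 3. Structure of the Kerr--Newman spacetime and of its ring.

\qquad \hspace{10pt} {\small 3.1. Notation.}

\qquad \hspace{10pt} {\small 3.2. The inner block.}

\qquad \hspace{10pt} {\small 3.3. Two model spacetimes at the ring.}\smallskip

\qquad 4. Causal geodesics.

\qquad \hspace{10pt} {\small 4.1. Equations and constants of motion.}

\qquad \hspace{10pt} {\small 4.2. Growth of the coordinate time.}\smallskip

\qquad 5. Time travel with limited acceleration.\smallskip

\qquad 6. Proofs of main results.

\qquad \hspace{10pt} {\small 6.1. Proof of Proposition 2.}

\qquad \hspace{10pt} {\small 6.2. Proof of Theorems 1 and 2.}

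\section{Introduction}

Several classical solutions of the Einstein equations contain closed timelike curves. Unless such a curve is a geodesic, a traveller needs a rocket to follow it. The cost of the trip is measured by the total acceleration of the curve, that is, the integral of the magnitude of the acceleration over proper time. Curves with limited total acceleration were studied by Chakrabarti, Geroch and Liang \cite{CGL}, and the associated optimal control problem by Henriques and Nat\'ario \cite{HN}. The basic question about a spacetime with closed timelike curves is whether their cost can be made arbitrarily small.

For the G\"odel universe \cite{Godel} this question was asked by Geroch and answered by Malament \cite{Malament}, who proved that the total acceleration is at least $\ln(2+\sqrt5)$. Curves of low cost in that spacetime were later constructed by Manchak \cite{Manchak} and Nat\'ario \cite{Natario}.

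The physically most important example is the interior of a rotating black hole. Carter \cite{Carter} discovered that closed timelike curves pass through every point of the inner block of the Kerr--Newman spacetime. There are even geodesics along which the Boyer--Lindquist time $t$ temporarily decreases \cite{FC}. Circular closed timelike curves are examined in \cite{Nolan}. Only recently did Sanzeni \cite{Sanzeni1, Sanzeni2} prove that the Kerr spacetime with $|a|<M$ has no closed null or timelike geodesics, and Sanzeni and Mosani \cite{SM} treated the case $|a|\geq M$. These results show that the cost of a closed timelike curve is not zero. To our knowledge, it has remained open whether the cost is bounded away from zero.

The second statement does not follow from the first by compactness. Closed curves of small cost could be very long, their velocities could approach the light cone, and they could approach the ring singularity. Moreover, the Killing energy, which is controlled by the acceleration in the G\"odel universe, is not controlled in the Kerr spacetime. The norm of $\partial_t$ is unbounded near the ring, so an arbitrarily small impulse can change the energy there by an arbitrarily large amount.

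We prove that the cost is nevertheless bounded away from zero, in every Kerr--Newman spacetime with $M>0$ and $a\neq0$. This covers subextremal and extremal black holes as well as naked singularities. We also prove that the amount by which a traveller can set back the time $t$ is bounded by a linear function of the total acceleration.

The idea is to look at a curve from the point where $t$ is largest. If the costs of a sequence of closed curves tend to zero, then, seen from these points, the curves converge to a causal geodesic on which $t$ never exceeds its initial value. When the points approach the ring, we first rescale the metric, in the spirit of the limits of Geroch \cite{Geroch} and Penrose \cite{Penrose}. The limit is a pp-wave if there is no charge, and a member of the Carter--Pleba\'nski family \cite{Plebanski} otherwise. We then show that none of the three spacetimes has such a geodesic. As in Sanzeni's work, the delicate geodesics are those of constant radius. We treat them by an algebraic identity, which also covers the charged case.

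The paper is arranged in the following way. Section 2 contains the definition of total acceleration and a convergence lemma. In Section 3 we describe the inner block and the two rescaled limits. Section 4 concerns causal geodesics in these spacetimes. The two theorems are stated and discussed in Section 5, and the longer proofs are collected in Section 6.

\section{Timelike curves and their total acceleration}

\subsection{Total acceleration}
A spacetime is a time-oriented Lorentzian manifold of signature $(-,+,+,+)$. All causal curves below are future directed. A \emph{timelike curve} is piecewise smooth and has timelike one-sided tangents. Let $\tau$ be its proper time and $u$ its unit tangent. Its \emph{total acceleration} is
$$\TA(\gamma)=\int|\nabla_uu|\,d\tau+\sum_{\text{corners}}\arcosh\big(-g(u_-,u_+)\big),$$
where $u_\mp$ are the unit tangents before and after a corner. For a closed curve the sum includes the corner at the base point, if there is one, so that $\TA$ does not depend on the base point.

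The total acceleration is unchanged when $g$ is multiplied by a positive constant. A rocket that follows $\gamma$ retains at most the fraction $e^{-\TA(\gamma)}$ of its initial mass; see \cite{CGL, HN}.

\subsection{Limits of curves with small total acceleration}
Let $(X,g)$ be a spacetime, and let $g_j$ be time-oriented Lorentzian metrics on open subsets of $X$. We write $g_j\to g$ if, on every compact set, $g_j$ is defined for large $j$ and converges to $g$ with all derivatives, and the time orientations agree for large $j$. We fix a complete Riemannian metric $k$ on $X$.

\begin{lemma}\label{limitlemma}
Suppose that $g_j\to g$. Let $\gamma_j:[0,L]\to X$ be $g_j$-timelike curves parametrized by $k$-arc length, such that $\TA(\gamma_j)\to0$ and $\dot\gamma_j(0)\to v$ in $TX$. Then $v$ is causal, and $\gamma_j$ converges uniformly to the geodesic of $g$ with initial vector $v$, parametrized by $k$-arc length.
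\end{lemma}

\begin{proof}
The curves stay in a compact set. Near any point we may choose $g_j$-orthonormal frames $(e_0,\dots,e_3)$ that converge to a $g$-orthonormal frame. Write the unit tangent of $\gamma_j$ as $(e_0+w)/\sqrt{1-|w|^2}$, where $w$ is a spatial vector with $|w|<1$. If $s$ denotes the $k$-arc length, then
$$\frac{d\gamma_j}{ds}=\frac{e_0+w}{|e_0+w|_k},\qquad dw=\Psi_j(\gamma_j,w)\,ds+d\nu_j .$$
Here $\Psi_j$ is the rate of change of $w$ under parallel transport, and the vector measure $\nu_j$ accounts for the acceleration and the corners.

The function $|e_0+w|_k\Psi_j$ is a polynomial in $w$ whose coefficients are given by the connection of $g_j$. Hence $\Psi_j$ is smooth on the closed ball $|w|\leq1$ and converges there with all derivatives. In the coordinates $w$, the metric of the unit hyperboloid is the Klein metric, which dominates the Euclidean one. Therefore the total variation of $\nu_j$ is at most $\TA(\gamma_j)$.

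The limit system, with $\nu=0$, describes the causal geodesics of $g$. Gronwall's inequality gives the convergence of $(\gamma_j,w)$ within the domain of one frame. Finitely many such steps cover $[0,L]$.
\end{proof}

\section{Structure of the Kerr--Newman spacetime and of its ring}

\subsection{Notation}
For constants $a>0$, $M\geq0$, $e\in\mathbb R$ and $\eps\in\{0,1\}$, put
$$\Sigma=r^2+z^2,\quad n=a^2+\eps r^2,\quad S=a^2-\eps z^2,\quad h=e^2-2Mr,\quad \Delta=n+h .$$
Note that $n-S=\eps\Sigma$. Where $\Sigma$, $\Delta$ and $S$ are positive, we consider the metric and the function
\begin{equation}\label{metric}
g=-\frac{\Delta}{\Sigma}(d\psi+z^2d\chi)^2+\frac{S}{\Sigma}(d\psi-r^2d\chi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{dz^2}{S}\Big),\qquad t=\eps\psi+a^2\chi .
\end{equation}
The timelike field $V=r^2\partial_\psi+\partial_\chi$ defines the time orientation. Equivalently, the form $d\psi+z^2d\chi$ is positive on future directed timelike vectors.

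\subsection{The inner block}
Let $\eps=1$ and $M>0$. The substitution
$$z=a\cos\theta,\qquad \psi=t-a\varphi,\qquad \chi=\varphi/a$$
turns \eqref{metric} into the Kerr--Newman metric of mass $M$, spin $a$ and charge $e$, in Boyer--Lindquist coordinates $(t,r,\theta,\varphi)$. The Kerr metric is the case $e=0$. The assumption $a>0$ is no restriction, since we may replace $\varphi$ by $-\varphi$.

Let $r_->0$ be the smallest real root of $\Delta$, and let $r_-=+\infty$ if there is none. The \emph{inner block} is
$$\calB=\{(t,r,\theta,\varphi)\in\mathbb R\times(-\infty,r_-)\times S^2\,:\,\Sigma\neq0\}.$$
The metric and the field $V$ are smooth across the axis $\{S=0\}$. The removed set $\{\Sigma=0\}$ is the \emph{ring}. If $a^2+e^2>M^2$, then $\calB$ is the whole spacetime. Otherwise, every closed timelike curve of the usual analytic extension lies in a copy of $\calB$; see \cite{Carter, ONeill}.

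\subsection{Two model spacetimes at the ring}
Both models live on the manifold $X=\{(\psi,\chi,r,z)\in\mathbb R^4:\Sigma\neq0\}$ and carry the function $t=a^2\chi$.
\begin{itemize}
\item For $e\neq0$, the model $\calC$ is given by \eqref{metric} with $\eps=0$ and $M=0$.
\item For $e=0$, the model $\calP$ is the pp-wave
\begin{equation}\label{ppwave}
g=-2\,dt\,d\psi+\frac{2Mr}{\Sigma}\,d\psi^2+\frac{\Sigma}{a^2}(dr^2+dz^2),
\end{equation}
oriented so that $d\psi$ is positive on future directed timelike vectors.
\end{itemize}
Put $\sigma=1$ if $e\neq0$, and $\sigma=3/2$ if $e=0$. For $\rho>0$ define
$$\Phi_\rho(\psi,\chi,r,z)=(\rho^{4-\sigma}\psi,\ \rho^{\sigma}\chi,\ \rho r,\ \rho z)\in\calB$$
on the set $X_\rho=\{\rho r<r_-,\ \rho|z|<a\}\subset X$. This map covers the complement of the axis in $\calB$. The $\chi$-coordinates of two distinct points with the same image differ by at least $2\pi/(a\rho^\sigma)$.

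\begin{proposition}\label{rescale}
As $\rho\to0$, the metrics $\rho^{-4}\Phi_\rho^*g$ converge to the metric of $\calC$ if $e\neq0$, and to that of $\calP$ if $e=0$. The functions $\rho^{-\sigma}\,t\circ\Phi_\rho$ converge to $a^2\chi$, uniformly on compact sets.
\end{proposition}

\begin{proof}
We have $\rho^{-\sigma}t\circ\Phi_\rho=a^2\chi+\rho^{4-2\sigma}\psi$, which proves the last claim. If $e\neq0$, then $\rho^{-4}\Phi_\rho^*g$ has the form \eqref{metric} with $\Delta$ and $S$ replaced by
$$a^2+e^2-2M\rho r+\rho^2r^2\qquad\text{and}\qquad a^2-\rho^2z^2 .$$
These tend to $a^2+e^2$ and $a^2$.

If $e=0$, we expand \eqref{metric} as
$$g=-d\psi^2-2a^2d\psi\,d\chi+\big(a^2(r^2-z^2)-r^2z^2\big)d\chi^2+\frac{2Mr}{\Sigma}(d\psi+z^2d\chi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+\frac{dz^2}{S}\Big).$$
After the rescaling, the first and third terms are $O(\rho)$, the second is unchanged, and the fourth becomes $2Mr\Sigma^{-1}(d\psi+\rho z^2d\chi)^2$. The last term tends to $a^{-2}\Sigma(dr^2+dz^2)$, so the limit is \eqref{ppwave}.

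In both cases, a positive multiple of $\Phi_\rho^*(d\psi+z^2d\chi)$ converges to the form that orients the model.
\end{proof}

\section{Causal geodesics}

\subsection{Equations and constants of motion}
Let $\gamma$ be an affinely parametrized causal geodesic of $\calB$ or $\calC$. The quantities
$$E=-g(\dot\gamma,\partial_\psi),\qquad J=-g(\dot\gamma,\partial_\chi),\qquad \mu^2=-g(\dot\gamma,\dot\gamma)\geq0$$
are constant. Put
$$P=J+Er^2,\qquad N=J-Ez^2 .$$
Then $P=-g(\dot\gamma,V)>0$ and $P-N=E\Sigma$. The inverse metric is given by
$$\Sigma g^{-1}=-\frac{(r^2\partial_\psi+\partial_\chi)^2}{\Delta}+\frac{(\partial_\chi-z^2\partial_\psi)^2}{S}+\Delta\,\partial_r^2+S\,\partial_z^2 ,$$
so Hamilton's equations separate \cite{Carter}. Let $\lambda$ be the Mino parameter \cite{Mino}, for which $\gamma'=d\gamma/d\lambda=\Sigma\dot\gamma$. With Carter's constant $K$, the equations are
\begin{align}
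(r')^2&=R(r):=P^2-\Delta(K+\mu^2r^2), & r''&=\tfrac12\,dR/dr,\label{req}\\
(z')^2&=Z(z):=S(K-\mu^2z^2)-N^2, & z''&=\tfrac12\,dZ/dz,\label{zeq}\\
t'&=\frac{nP}{\Delta}-N.\label{teq}
\end{align}
They remain valid on the axis, where $N=0$.

\begin{lemma}\label{initial}
Suppose that $t'\leq0$ at some point of $\gamma$. Then $S\Delta\geq n^2$ at this point. The constants $E$, $J$, $K$ are positive and satisfy
$$EJ\geq\eps K,\qquad EK\geq\mu^2J .$$
The last inequality is strict if $\eps=1$.
\end{lemma}

\begin{proof}
All functions are evaluated at the given point. By \eqref{teq}, $N\geq nP/\Delta>0$, so the point is not on the axis. Since $R\geq0$ and $Z\geq0$,
\begin{equation}\label{Kbounds}
\frac{N^2}{S}+\mu^2z^2\leq K\leq\frac{P^2}{\Delta}-\mu^2r^2 .
\end{equation}
Hence $K>0$ and $N^2\leq SP^2/\Delta$. Comparing the two bounds for $N$ gives $S\Delta\geq n^2$. They also give
$$E\Sigma N=PN-N^2\geq\frac{(n-S)P^2}{\Delta}=\frac{\eps\Sigma P^2}{\Delta}.$$
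If $\eps=1$, this shows that $E>0$. In $\calC$ we have $S<\Delta$, so $N<P$ and again $E>0$. It follows that $J\geq N>0$ and $EJ\geq EN\geq\eps P^2/\Delta\geq\eps K$.

By \eqref{Kbounds} we also have $\mu^2\Sigma\leq P^2/\Delta-N^2/S$. Therefore
$$\Sigma\Big(\frac{EN}{S}-\mu^2\Big)\geq\frac{(P-N)N}{S}-\frac{P^2}{\Delta}+\frac{N^2}{S}=P\Big(\frac NS-\frac P\Delta\Big)\geq\frac{\eps\Sigma P^2}{S\Delta}.$$
Finally, the lower bound in \eqref{Kbounds} and the identity $J=N+Ez^2$ yield
$$EK-\mu^2J\geq N\Big(\frac{EN}{S}-\mu^2\Big).$$
The right side is nonnegative, and it is positive if $\eps=1$.
\end{proof}

\subsection{Growth of the coordinate time}
Although $t$ may decrease along a causal geodesic, the loss is always recovered.

\begin{proposition}\label{growth}
Let $\gamma$ be a future inextendible causal geodesic in $\calB$, $\calC$ or $\calP$, such that $dt(\dot\gamma)\leq0$ at its initial point. Then $t\to+\infty$ along $\gamma$.
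\end{proposition}

The proof distinguishes several types of orbits and is given in Section \ref{proofgrowth}. Starting a closed geodesic at a maximum of $t$, we obtain the following consequence. For $e=0$ it is due to Sanzeni \cite{Sanzeni1, Sanzeni2} and to Sanzeni and Mosani \cite{SM}.

\begin{corollary}
The block $\calB$ contains no closed causal geodesic.
\end{corollary}

\section{Time travel with limited acceleration}

In this section $M>0$, $a\neq0$ and $e\in\mathbb R$ are arbitrary.

\begin{theorem}\label{closed}
There is a constant $c>0$, depending only on $a/M$ and $e/M$, such that every closed timelike curve $\gamma$ in the inner block of the Kerr--Newman spacetime satisfies
$$\TA(\gamma)\geq c .$$
\end{theorem}

Thus a rocket must burn at least the fixed fraction $1-\exp(-c)$ of its mass on every closed timelike curve, however long the curve is and however close it comes to the ring. The next result applies to curves that need not be closed.

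\begin{theorem}\label{linear}
There is a constant $C$, depending only on $a/M$ and $e/M$, such that every timelike curve $\gamma$ from $p$ to $q$ in the inner block satisfies
$$t(p)-t(q)\leq CM\big(1+\TA(\gamma)\big).$$
\end{theorem}

Both theorems are proved in Section \ref{proofmain}.

\begin{remark}
The linear order in Theorem \ref{linear} is optimal. Let $a>0$. On the equator we have $g(\partial_\varphi,\partial_\varphi)=r^2+a^2-a^2h/r^2$, which is negative for $r<0$ close to $0$. At such a point the Killing field $-\partial_\varphi-b\,\partial_t$ is future directed and timelike for small $b>0$. Its orbit has constant acceleration, and $t$ decreases along it at a constant rate.
\end{remark}

\begin{remark}
The constants are obtained by a compactness argument. We do not compute them, and we do not claim that they are uniform in $a/M$ and $e/M$. Theorem \ref{closed} covers all smooth closed timelike curves, and all piecewise smooth ones with every corner counted. It makes no claim about the variant in which the corner at the base point is free of charge.
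\end{remark}

\section{Proofs of main results}

\subsection{Proof of Proposition \ref{growth}}\label{proofgrowth}

\subsubsection{The radial potential}
We treat $\calB$ and $\calC$ together, with $r_-=+\infty$ for $\calC$. The pp-wave is considered in Section \ref{ppcase}. By Lemma \ref{initial} we have $K>0$, so we may write
$$R(r)=(K+\mu^2r^2)\,G(r),\qquad G(r)=F(r^2)+2Mr,$$
where
$$F(x)=\frac{(J+Ex)^2}{K+\mu^2x}-\eps x-a^2-e^2,\qquad x\geq0 .$$
Denote the derivatives of $F$ by $F_x$ and $F_{xx}$. Lemma \ref{initial} gives
$$F_x(0)=\Big(\frac{EJ}{K}-\eps\Big)+\frac{J(EK-\mu^2J)}{K^2}>0,\qquad F_{xx}=\frac{2(EK-\mu^2J)^2}{(K+\mu^2x)^3}\geq0 .$$
Indeed, the second term of $F_x(0)$ is positive if $\eps=1$, and the first is positive if $\eps=0$. Consequently,
$$\frac{d^2G}{dr^2}=2F_x+4r^2F_{xx}\geq2F_x(0)>0 .$$
So $G$ is strictly convex and has a unique critical point $r=-s$, where
\begin{equation}\label{crit}
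s\geq0,\qquad sF_x(s^2)=M .
\end{equation}

Put $B=E^2-\eps\mu^2$ and $D=J^2-a^2K$. Then $B>0$: this is clear if $\mu=0$, and otherwise $B/\mu^2=\lim_{x\to\infty}F_x>0$. Since
\begin{equation}\label{Zpoly}
Z(z)=-Bz^4+(2EJ-\eps K-\mu^2a^2)z^2-D,
\end{equation}
both $z$ and $z'$ are bounded along $\gamma$.

\subsubsection{The geodesic avoids the ring}
Suppose that the solution of \eqref{req} and \eqref{zeq} reaches $r=z=0$ at a finite value of $\lambda$. Then $Z(0)=-D\geq0$ and $R(0)=D-e^2K\geq0$. This forces $e=0$ and $D=0$, so we are in $\calB$ and $M>0$.

Now $G(0)=0$ and $G$ has slope $2M>0$ at $0$. Hence $[0,\infty)$ is a component of $\{G\geq0\}$, and $r\geq0$ along the whole geodesic. At the initial point, however, $S\Delta\geq n^2$ and $S<n$. These imply $h=\Delta-n>0$, that is, $r<0$. This is a contradiction.

It follows that $\gamma$ can be continued in $\lambda$ as long as $r$ stays in a compact part of $(-\infty,r_-)$.

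Since $G$ is convex, either $r$ is constant or it has at most one turning point. Thus $r$ has a limit at the future end of $\gamma$. If the limit lies in $(-\infty,r_-)$, then $\lambda\to\infty$, and by \eqref{req} the limit is a double root of $R$, hence of $G$. This leaves three cases.

\subsubsection{The case $r\to r_-<\infty$}
We have $N\leq P$ and $|r'|\leq P$, and $\Delta\to0$. So \eqref{teq} eventually gives
$$t'\geq\Big(\frac n\Delta-1\Big)P\geq\frac{a^2|r'|}{2\Delta}.$$
The integral of $dr/\Delta$ diverges at $r_-$, and therefore $t\to+\infty$.

\subsubsection{The case $|r|\to\infty$}
Here $n/\Delta$ has a positive limit, $P\to\infty$ and $N\leq J$. Hence $t'$ is eventually bounded below by a positive multiple of $P\geq|r'|$. Again $t\to+\infty$.

\subsubsection{The case $r\to-s$, with $G(-s)=0$ and $\lambda\to\infty$}
This case includes the orbits of constant radius. We first prove that
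\begin{equation}\label{drift}
D>0\qquad\text{and}\qquad \frac{nP}{\Delta}-J+\sqrt D>0\quad\text{at } r=-s .
\end{equation}
In the following computation $n$, $P$ and $\Delta$ are evaluated at $r=-s$. Put
$$\delta=\frac{\eps s^2+Ms}{2\Delta},\qquad \vartheta=\frac{\mu^2s^2\Delta}{P^2}.$$
The equation $G(-s)=0$ says that $K+\mu^2s^2=P^2/\Delta$. Hence
$$K=(1-\vartheta)\frac{P^2}{\Delta},\qquad \vartheta<1,\qquad F_x(s^2)=\frac{2E\Delta}{P}-\frac{\mu^2\Delta^2}{P^2}-\eps .$$
Multiplying \eqref{crit} by $s$, we get $Es^2=(\delta+\vartheta/2)P$, and so $J=(1-\delta-\vartheta/2)P$. We now use the identities
$$\Big(1-\delta-\frac\vartheta2\Big)^2-\Big(\delta-\frac\vartheta2\Big)^2=(1-\vartheta)(1-2\delta),\qquad 1-2\delta=\frac{a^2+e^2+Ms}{\Delta}.$$
They give
$$\frac{D}{P^2}=\Big(\delta-\frac\vartheta2\Big)^2+(1-\vartheta)\,\frac{e^2+Ms}{\Delta}.$$
The last term is positive, because $e=0$ implies $M>0$ and then $s>0$. Thus $D>0$ and $\sqrt D>(\delta-\vartheta/2)P$. It follows that $J+\sqrt D>(1-\vartheta)P$, and
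$$J-\sqrt D=\frac{a^2K}{J+\sqrt D}<\frac{a^2P}{\Delta}\leq\frac{nP}{\Delta}.$$
This proves \eqref{drift}.

Since $Z(0)=-D<0$, the coordinate $z$ is bounded away from zero, and $z'/z$ is bounded. From \eqref{zeq}, \eqref{Zpoly} and $B\leq E^2$ we obtain
$$\Big(\frac{z'}{z}\Big)'=\frac{D}{z^2}-Bz^2\geq2E\sqrt D-2E^2z^2 .$$
Combining this with $t'=nP/\Delta-J+Ez^2$, we find that along $\gamma$
$$\Big(t+\frac{z'}{2Ez}\Big)'\geq\frac{nP}{\Delta}-J+\sqrt D .$$
By \eqref{drift} the right side has a positive limit as $\lambda\to\infty$. Hence $t\to+\infty$.

\subsubsection{The pp-wave}\label{ppcase}
Put $H=2Mr/\Sigma$. Along a causal geodesic of \eqref{ppwave}, the quantities $\dot\psi\geq0$, $\mathcal E=\dot t-H\dot\psi$ and $\mu^2=-g(\dot\gamma,\dot\gamma)$ are constant. A future directed causal vector with $\dot\psi=0$ is a positive multiple of $\partial_t$, which our hypothesis excludes. So we may normalize $\dot\psi=1$. Then
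$$-\mu^2=-2\dot t+H+\frac{\Sigma}{a^2}(\dot r^2+\dot z^2).$$
At the initial point this gives $H\leq2\dot t-\mu^2\leq0$. Therefore $r\leq0$ there, and $\mathcal E\geq\mu^2$.

Define $\kappa\geq0$ by $\kappa^2=2\mathcal E-\mu^2$, so that $\mathcal E\leq\kappa^2\leq2\mathcal E$. In the parameter $\lambda$ for which $\gamma'=\Sigma\dot\gamma/a$, the geodesic equations are
$$r''=M+\kappa^2r,\qquad z''=\kappa^2z,\qquad (r')^2+(z')^2=2Mr+\kappa^2\Sigma,\qquad at'=2Mr+\mathcal E\Sigma .$$
If $r=z=0$ for some $\lambda$, then $r'=z'=0$ there, so that $z\equiv0$ and $r\geq0$ throughout. The initial point would then have $\Sigma=0$, which is impossible. Hence $\gamma$ is defined for all $\lambda\geq0$.

If $\kappa=0$, then $\mathcal E=0$ and $r$ grows like $M\lambda^2/2$, so $t\to+\infty$. If $\kappa>0$, then $\mathcal E>0$, and $r+M/\kappa^2$ and $z$ are linear combinations of $\exp(\pm\kappa\lambda)$. They cannot both decay, for then $(r')^2+(z')^2$ would tend to $-M^2/\kappa^2<0$. So $\Sigma\to\infty$, and again $t\to+\infty$. Proposition \ref{growth} is proved. \qed

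\subsection{Proof of Theorems \ref{closed} and \ref{linear}}\label{proofmain}

\subsubsection{Reduction to one statement}
Multiplying $M,a,e,r,t$ by a common positive factor only multiplies $g$ by a constant. So it suffices to find the constants for fixed $M$, $a$ and $e$. We prove the following lemma.

\begin{lemma}\label{nosequence}
There is no sequence of timelike curves $\gamma_j$ in $\calB$ such that $\TA(\gamma_j)\to0$, the function $t\circ\gamma_j$ attains its maximum at the initial point $p_j$, and one of the following holds:
\begin{itemize}
\item[(a)] every $\gamma_j$ is closed;
\item[(b)] the terminal points $q_j$ satisfy $t(p_j)-t(q_j)\to\infty$.
\end{itemize}
\end{lemma}

Theorem \ref{closed} follows from case (a), because the base point of a closed curve can be moved to a maximum of $t$.

Case (b) gives constants $c_0>0$ and $T$ such that $t(p)-t(q)\leq T$ for every timelike curve from $p$ to $q$ with $\TA\leq c_0$. Indeed, otherwise we take curves with $\TA\leq1/j$ and $t(p)-t(q)>j$, and keep the part of each curve after a maximum of $t$.

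Now let $\gamma$ be any timelike curve from $p$ to $q$. Cut it successively at the first point where the total acceleration accumulated since the previous cut, including a corner at that point, is at least $c_0$. This produces at most $1+\TA(\gamma)/c_0$ pieces. Each piece has total acceleration at most $c_0$, since corners at the cuts do not belong to the pieces. Hence
$$t(p)-t(q)\leq T\big(1+\TA(\gamma)/c_0\big),$$
which is Theorem \ref{linear}.

It remains to prove Lemma \ref{nosequence}. Suppose that such a sequence exists. We pass to subsequences freely.

\subsubsection{Choice of the limit spacetime}
Translations in $t$ and $\varphi$ are isometries, so we may assume that $t=\varphi=0$ at $p_j$. The initial vector of $\gamma_j$ satisfies $dt\leq0$. Lemma \ref{initial}, applied to the geodesic with this initial vector, gives $S\Delta\geq n^2$ at $p_j$. Equivalently, $Sh\geq n\Sigma$. In particular, $p_j$ is not on the axis, and
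$$r^4\leq n\Sigma\leq a^2(e^2-2Mr),\qquad \Delta\geq a^2\qquad\text{at } p_j .$$
Thus $r(p_j)$ stays in a compact subset of $(-\infty,r_-)$. There are two possibilities.

If $\Sigma(p_j)$ is bounded away from zero, we may assume that $p_j$ converges in $\calB$. We put $Y=\calB$, $g_j=g$, $t_j=t$ and $\tilde\gamma_j=\gamma_j$.

Otherwise we may assume that $\rho_j=\sqrt{\Sigma(p_j)}\to0$. We let $Y$ be the model $\calC$ or $\calP$, and put
$$g_j=\rho_j^{-4}\Phi_{\rho_j}^*g,\qquad t_j=\rho_j^{-\sigma}\,t\circ\Phi_{\rho_j}.$$
Let $\tilde\gamma_j$ be the lift of $\gamma_j$ under $\Phi_{\rho_j}$ that starts on the circle $\{\psi=\chi=0,\ \Sigma=1\}$. It is defined as long as $\gamma_j$ avoids the axis.

In case (a), we extend $\gamma_j$ periodically to the future before defining $\tilde\gamma_j$. Fix a complete Riemannian metric $k$ on $Y$, and parametrize $\tilde\gamma_j$ by $k$-arc length. In both possibilities, $g_j$ and $t_j$ converge to the metric and the function $t$ of $Y$; in the second this is Proposition \ref{rescale}. We may assume that the initial vectors of $\tilde\gamma_j$ converge to a vector $v$ at a point $p\in Y$. By hypothesis,
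\begin{equation}\label{below}
t_j\circ\tilde\gamma_j\leq0 .
\end{equation}

\subsubsection{The curves are long and nearly geodesic}
Fix $L>0$. We claim that $\tilde\gamma_j$ is defined on $[0,L]$ for large $j$, and that its total acceleration on this interval tends to zero.

The closed $k$-ball $U$ of radius $L+1$ about $p$ is compact. For large $j$ it lies in the domain of $g_j$, and $\tilde\gamma_j$ stays in $U$ up to length $L$. So $\tilde\gamma_j$ can stop before length $L$ only by reaching the end of $\gamma_j$.

In case (b) this does not happen for large $j$. The functions $t_j$ are uniformly bounded on $U$, while their values at the lifted terminal points would tend to $-\infty$. Since total acceleration is invariant under scaling, the claim follows.

In case (a), if $\tilde\gamma_j$ reaches length $L$ within its first period, then its total acceleration on $[0,L]$ is at most $\TA(\gamma_j)$. Suppose instead that the first period has length $\ell_j\leq L$. Its endpoints lie in $U$ and represent the same point of $\calB$. For large $j$ they coincide, because distinct points with the same image under $\Phi_{\rho_j}$ have $\chi$-coordinates at least $2\pi/(a\rho_j^\sigma)$ apart. So $\tilde\gamma_j$ is periodic, with period $\ell_j$.

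Choose a function with timelike gradient near $p$. For large $j$ it is strictly monotone along all $g_j$-timelike curves in a fixed neighborhood of $p$, so a closed curve must leave this neighborhood. Hence $\ell_j\geq\ell$ for some $\ell>0$ independent of $j$. The total acceleration on $[0,L]$ is then at most $(1+L/\ell)\TA(\gamma_j)$, and the claim follows in this case too.

\subsubsection{Conclusion}
By Lemma \ref{limitlemma}, the curves $\tilde\gamma_j$ converge on every interval $[0,L]$ to the causal geodesic $\gamma:[0,\infty)\to Y$ with initial vector $v$. It has infinite $k$-length, so it is future inextendible. We have $t(p)=0$, and \eqref{below} gives $t\circ\gamma\leq0$. In particular, $dt(v)\leq0$. By Proposition \ref{growth}, $t\to+\infty$ along $\gamma$, which is a contradiction. This proves Lemma \ref{nosequence}, and with it Theorems \ref{closed} and \ref{linear}. \qed

\end{document}
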